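# Presentations of surface braid groups with the fewest generators and relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every compact connected surface other than the disc, we give a presentation of its $n$-string braid group in which the number of generators and the number of relations are both as small as possible. For $n\ge4$ neither number depends on $n$. For a closed orientable surface of genus $g\ge1$ they are $2g+1$ and $2g^2+3g+2$. For the disc we obtain two generators and three relations, which is within one relation of the minimum. The same method shows that every symmetric group $S_n$, $n\geq 4$, has a presentation with two generators and three relations, and hence is efficient.

## 1. Introduction

Let $\Sigma$ be a compact connected surface, orientable or not, with or without boundary. Let $B_n(\Sigma)$ be its $n$-string braid group, the fundamental group of the space $C_n(\Sigma)$ of $n$-point subsets of its interior. Punctures and boundary components give the same groups. Write $B_n$ for the braid group of the disc, and put
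$$k=\dim H_1(\Sigma;\mathbb F_2),\qquad \varepsilon=\dim H_2(\Sigma;\mathbb F_2).$$
Thus $\varepsilon=1$ if $\Sigma$ is closed and $\varepsilon=0$ otherwise. Only the disc and the sphere have $k=0$.

### Previous results

Presentations for closed surfaces were found by Fadell–Van Buskirk [FV], Van Buskirk [VB], Scott [Sco] and González-Meneses [GM], and for planar surfaces by Lambropoulou [L]. Bellingeri [B] reduced the number of relations and treated surfaces with boundary. His presentations, now the standard ones, have $n-1+k$ generators and
$$\binom{n-1}{2}+k(n-2)+\binom{k+1}{2}+\varepsilon$$
relations. Further presentations appear in [DPS] and [GG]. For the disc there is Artin's presentation with two generators and $\lfloor n/2\rfloor$ relations (see [CM, Chapter 6]). In all the presentations that I know of, the number of relations tends to infinity with $n$.

For a closed orientable surface of genus $g\geq1$ and $n\ge3$, Bellingeri, Gonçalves and Guaschi [BGG, §2.2] observe that $2g+2$ generators suffice. The arXiv version of their paper also asserts that this is the minimum. Theorem A corrects that assertion. The argument given there takes the rank of $\mathbb Z^{2g}\times S_n$ to be $2g+2$, but $\mathbb Z\times S_n$ is generated by $(0,(1\,2))$ and $(1,(1\,2\cdots n))$.

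For symmetric groups, bounded presentations are known. Guralnick, Kantor, Kassabov and Lubotzky [GKKL] present every $S_n$ with 3 generators and 7 relations, or with 2 generators and 8 relations. They obtain 2 generators and 4 relations when $n-2$ is a prime congruent to $2$ modulo $3$.

### New results

Call a finite presentation of a group *minimal* if no presentation of that group has fewer generators, and no presentation, on any generating set, has fewer relations.

**Theorem A.** *Let $k\ge1$ and $n\ge2$. Then $B_n(\Sigma)$ has a minimal presentation with $k+1$ generators, in which the number of relations is*
$$\binom{k+1}{2}+\varepsilon\quad(n=2),\qquad \binom{k+2}{2}-1+\varepsilon\quad(n=3),\qquad \binom{k+2}{2}+\varepsilon\quad(n\ge4).$$

The presentations are written out in Section 3. For $n=2$ the presentation is Bellingeri's, and we only add its minimality. As an example, the braid groups of the torus on $n\ge4$ strings need exactly three generators and seven relations.

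We use the convention $[a,b]=a^{-1}b^{-1}ab$. In the free group $F$ on $s,t$, define
$$s_1=s,\qquad t_1=t,\qquad s_{i+1}=t_is_it_i^{-1},\qquad t_{i+1}=s_i^{-1}t_i,\qquad c_i=[s_i,s_{i+2}].\tag{1}$$

**Theorem B.** *Let $n\ge4$.*

*(a) The sphere braid group $B_n(S^2)$ has a minimal presentation with two generators and three relations.*

*(b) The classical braid group has the presentation*
$$B_n\cong\langle\, s,t\mid [s_1,s_3],\ [s_1,t_3],\ c_2c_3\cdots c_{n-3}\,t_n\,\rangle,$$
*where the product of the $c_i$ is empty for $n=4$. Every presentation of $B_n$ has at least two relations.*

**Theorem C.** *For every $n\ge4$, the symmetric group $S_n$ has a minimal presentation with two generators and three relations.*

The *deficiency* of a finitely presented group $G$ is the maximum, over its finite presentations, of the number of generators minus the number of relations. It is at most $\operatorname{rank}H_1(G;\mathbb Z)-d(H_2(G;\mathbb Z))$, where $d$ denotes the minimal number of generators. The group is *efficient* if equality holds.

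**Corollary D.** *If $\Sigma$ is not a disc and $n\ge4$, then $B_n(\Sigma)$ is efficient, of deficiency $-\binom{k+1}{2}-\varepsilon$. The groups $S_n$, $n\ge 4$, are efficient.*

One case is not settled. For the disc and $n\ge6$, I do not decide whether the least number of relations is two or three. For $n=4,5$ it is two, by Artin's presentation. No claim is made about the lengths of the relators: they are specified by a recursion with $O(n)$ steps, but are long when written out.

The main new tool is Proposition 2.4. It shows that, given two short relations, a single product relation forces each of its factors to be trivial, one after another.

### Standard facts about braids

Say that $a$ and $b$ *braid* if $aba=bab$. The *Artin relations* on $\sigma_1,\dots,\sigma_{n-1}$ say that $\sigma_i$ and $\sigma_{i+1}$ braid, and that $\sigma_i$ and $\sigma_j$ commute for $|i-j|\ge2$. They present $B_n$. Put
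$$\delta=\sigma_1\cdots\sigma_{n-1},\qquad \bar\delta=\sigma_{n-1}\cdots\sigma_1,\qquad J=\bar\delta\delta,\qquad K_i=\sigma_i\cdots\sigma_{n-1}\,\sigma_{n-1}\cdots\sigma_i .$$
We use the following classical facts.

* $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$ for $i\le n-2$.
* $J$ commutes with $\sigma_1,\dots,\sigma_{n-2}$, and $K_1=\delta\bar\delta$ commutes with $\sigma_2,\dots,\sigma_{n-1}$.
* The full twist $\Delta^2=\delta^n=\bar\delta^{\,n}=(\sigma_1\delta)^{n-1}=K_1K_2\cdots K_{n-1}$ is central.

## 2. Compressing the Artin relations

**Lemma 2.1.** *Let $a,b,g$ be elements of a group. Suppose that $a$ and $b$ braid, and that $a$ commutes with both $g$ and $[b,g]$. Then $[b,g]=1$.*

*Proof.* Put $c=[b,g]$, so that $g^{-1}bg=bc$. Conjugating $aba=bab$ by $g$ gives $a(bc)a=(bc)a(bc)$. The left side equals $abac=babc$. Hence $babc=bcabc$, and $c=1$. ∎

With the notation (1), let $F_i=\langle s_i,t_i\rangle\le F$. By definition,
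$$F=F_1\supseteq F_2\supseteq\cdots,\qquad t_i=s_it_{i+1}.$$
We keep the same symbols for the images of these elements and subgroups in a quotient of $F$. Consider the conditions
$$(A_i)\qquad [s_i,s_{i+2}]=1\quad\text{and}\quad[s_i,t_{i+2}]=1 .$$
Thus $(A_i)$ says that $s_i$ commutes with every element of $F_{i+2}$.

**Lemma 2.2.** *The following hold in any quotient of $F$.*

*(a) The elements $s_i$ and $s_{i+1}$ braid if and only if $[s_i,t_{i+2}]=1$.*

*(b) If $(A_i)$ holds, then $s_i$ and $s_{i+1}$ braid, and $s_{i+1}$ and $s_{i+2}$ braid.*

*Proof.* Substituting $t_i=s_is_{i+1}t_{i+2}$ in $s_{i+1}=t_is_it_i^{-1}$ gives the identity
$$s_{i+1}s_is_{i+1}=s_is_{i+1}\,(t_{i+2}s_it_{i+2}^{-1})$$
in $F$. This proves (a) and the first assertion of (b).

Assume $(A_i)$. Then $t_is_it_i^{-1}=s_{i+1}$ and
$$t_is_{i+1}t_i^{-1}=s_i(t_{i+1}s_{i+1}t_{i+1}^{-1})s_i^{-1}=s_is_{i+2}s_i^{-1}=s_{i+2}.$$
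So the pair $(s_{i+1},s_{i+2})$ is conjugate to the pair $(s_i,s_{i+1})$, and it braids too. ∎

For $n\ge3$ define
$$E_n=\langle\,\sigma_1,\dots,\sigma_{n-1},x\mid\text{Artin relations},\ [\sigma_i,x]=1\ \ (1\le i\le n-2)\,\rangle .$$

**Lemma 2.3.** *For $n\ge4$ let $\Gamma_n$ be the quotient of $F$ by the relations $(A_1),\dots,(A_{n-3})$, and let $\Gamma_3=\langle s,t\mid[s_1,t_3]\rangle$. For $n\ge3$ there is an isomorphism $\Gamma_n\to E_n$ with*
$$s_i\mapsto\sigma_i\quad(1\le i\le n-1),\qquad t_i\mapsto\sigma_i\cdots\sigma_{n-1}x\quad(1\le i\le n).$$
*In particular $t_n\mapsto x$.*

*Proof.* Define $\phi\colon F\to E_n$ by $\phi(s)=\sigma_1$ and $\phi(t)=\sigma_1\cdots\sigma_{n-1}x$. For $i\le n-2$ we have
$$(\sigma_i\cdots\sigma_{n-1}x)\,\sigma_i\,(\sigma_i\cdots\sigma_{n-1}x)^{-1}=\sigma_{i+1}$$
in $E_n$. By induction on $i$, the elements $\phi(s_i)$ and $\phi(t_i)$ are as stated. The relations of $\Gamma_n$ therefore hold in $E_n$, and $\phi$ factors through $\Gamma_n$.

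Conversely, work in $\Gamma_n$. By Lemma 2.2, $s_i$ and $s_{i+1}$ braid for all $i\le n-2$. For $i\le n-3$, condition $(A_i)$ shows that $s_i$ commutes with $t_n$ and with every $s_j$, $j\ge i+2$. Finally, $s_{n-2}$ commutes with $t_n$ by Lemma 2.2(a). So $\sigma_i\mapsto s_i$, $x\mapsto t_n$ defines a homomorphism $E_n\to\Gamma_n$. It is inverse to $\phi$, because $t=s_1\cdots s_{n-1}t_n$. ∎

If $w$ is a word in $\sigma_1,\dots,\sigma_{n-1},x$, let $\widehat w\in F$ be the result of substituting $s_i$ for $\sigma_i$ and $t_n$ for $x$. Call $w$ *admissible* if it is a product of the words
$$\sigma_{n-2},\qquad\sigma_{n-1},\qquad x,\qquad J=\sigma_{n-1}\cdots\sigma_1\,\sigma_1\cdots\sigma_{n-1}$$
and their inverses. The word $J$ is needed only for the sphere.

**Proposition 2.4.** *Let $n\ge4$ and let $w$ be admissible. The map of Lemma 2.3 induces an isomorphism*
$$\langle\,s,t\mid[s_1,s_3],\ [s_1,t_3],\ c_2c_3\cdots c_{n-3}\,\widehat w\,\rangle\ \cong\ E_n/\langle\!\langle w\rangle\!\rangle .$$

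*Proof.* By Lemma 2.3, it suffices to show that the three relations on the left are equivalent to $(A_1),\dots,(A_{n-3})$ together with $\widehat w=1$. The latter relations clearly imply the former.

Assume the three relations. The first two are $(A_1)$. Let $2\le i\le n-3$, and suppose that $(A_1),\dots,(A_{i-1})$ hold. Then $c_j=1$ for $j<i$, so the third relation becomes
$$c_i^{-1}=c_{i+1}\cdots c_{n-3}\,\widehat w.\tag{2}$$

We claim that $s_{i-1}$ commutes with the right side of (2). By $(A_{i-1})$ it commutes with all of $F_{i+1}$. This subgroup contains $c_j$ for $j>i$. It also contains $s_{n-2}$, $s_{n-1}$ and $t_n$, since $i+1\le n-2$. It remains to consider
$$\widehat J=(s_{n-1}\cdots s_{i+1})\,(s_i\cdots s_1\,s_1\cdots s_i)\,(s_{i+1}\cdots s_{n-1}).$$
The outer factors lie in $F_{i+1}$. By Lemma 2.3, with $i+2$ in place of $n$, the elements $s_1,\dots,s_i$ satisfy the Artin relations. The middle factor is the image of the element $J$ of $B_{i+1}$, so it commutes with $s_{i-1}$. This proves the claim.

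Hence $s_{i-1}$ commutes with $c_i=[s_i,s_{i+2}]$. It also commutes with $s_{i+2}\in F_{i+1}$, and it braids with $s_i$ by Lemma 2.2(b). Lemma 2.1 gives $c_i=1$.

By Lemma 2.2(b), condition $(A_{i-1})$ also implies that $s_i$ and $s_{i+1}$ braid. So $[s_i,t_{i+2}]=1$ by Lemma 2.2(a), and $(A_i)$ holds.

By induction $(A_1),\dots,(A_{n-3})$ all hold. The third relation then reduces to $\widehat w=1$. ∎

Since $E_n/\langle\!\langle x\rangle\!\rangle=B_n$, the choice $w=x$ gives the presentation in Theorem B(b).

The pair $\sigma_1,\delta$ is Artin's generating pair for $B_n$. The use of $\delta x$ in place of $\delta$ is modelled on the rotation generator of the annular braid group [KP].

## 3. The presentations of Theorem A

Assume $k\ge1$ and $n\ge2$. We first recall Bellingeri's presentations, numbering the strings in the opposite order to his. Let $\Sigma$ have genus $g$ and $p$ boundary components. List his generators other than the $\sigma_i$ as
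$$(x_1,\dots,x_k)=\begin{cases}(z_1,\dots,z_{p-1},a_1,b_1,\dots,a_g,b_g)&\text{if $\Sigma$ is orientable,}\\ (z_1,\dots,z_{p-1},a_1,\dots,a_g)&\text{otherwise,}\end{cases}$$
with no $z_j$ if $p\le1$. Define signs as follows.

* $\lambda_r=1$ if $\Sigma$ is non-orientable and $x_r$ is one of the $a_i$. Otherwise $\lambda_r=-1$.
* For $r<j$, $\mu_{rj}=-1$ if $(x_r,x_j)$ is one of the pairs $(a_i,b_i)$. Otherwise $\mu_{rj}=1$.

**Theorem 3.1** (Bellingeri [B]; see also [L] for planar surfaces and [VB] for $\mathbb RP^2$). *Write $\tau=\sigma_{n-1}$. The group $B_n(\Sigma)$ has generators $\sigma_1,\dots,\sigma_{n-1},x_1,\dots,x_k$ and the following defining relations:*

* (P1) *the Artin relations;*
* (P2) $[\sigma_i,x_r]=1$ *for $1\le i\le n-2$ and $1\le r\le k$;*
* (P3) $\tau^{-1}x_r\tau^{-1}x_r=x_r\tau^{-1}x_r\tau^{\lambda_r}$ *for $1\le r\le k$;*
* (P4) $\tau^{-1}x_r\tau^{\mu_{rj}}\,x_j=x_j\,\tau^{-1}x_r\tau$ *for $1\le r<j\le k$;*
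* (P5) *if $\Sigma$ is closed, one further relation, called* (TR) *in* [B].

The form of (P5) plays no role below. (In the arXiv version of [B], the condition "$i\ne n-1$" on the relation $z_j\sigma_i=\sigma_iz_j$ is a misprint for "$i\neq1$".)

For $n=2$ there are no relations (P1) or (P2), and this presentation already has the size stated in Theorem A.

Let $n\ge3$. In the free group on the $k+1$ letters $s,t,x_2,\dots,x_k$, use the abbreviations
$$\sigma_i=s_i\ \ (i\le n-1),\qquad x_1=t_n,\qquad\tau=s_{n-1},\qquad\gamma=s_1\cdots s_{n-2},$$
$$R=(\tau^{-1}x_1\tau^{-1}x_1)\,(x_1\tau^{-1}x_1\tau^{\lambda_1})^{-1}.$$

**Theorem 3.2.** *For $n\ge4$, the group $B_n(\Sigma)$ has generators $s,t,x_2,\dots,x_k$ and the following defining relations:*

* (M1) $[s_1,s_3]=1$, $\ [s_1,t_3]=1$, $\ c_2\cdots c_{n-3}\,R=1$;
* (M2) $[s,x_j]=1$ *and* $(\gamma\,\tau^{-1}x_1\tau^{\mu_{1j}})\,x_j=x_j\,(\gamma\,\tau^{-1}x_1\tau)$, *for $2\le j\le k$;*
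* (M3) *the relations* (P3) *and* (P4) *with $r\ge2$, and* (P5) *if $\Sigma$ is closed.*

*For $n=3$ the same holds with* (M1) *replaced by the two relations $[s_1,t_3]=1$ and $R=1$.*

*Proof.* The word $R$ involves only $\sigma_{n-1}$ and $x_1$, so it is admissible with $x=x_1$. Apply Proposition 2.4, or Lemma 2.3 if $n=3$. This allows us to replace the generators $s,t$ and the relations (M1) by the generators $\sigma_1,\dots,\sigma_{n-1},x_1$, the relations (P1), and the relations (P2) and (P3) with $r=1$.

Assume these relations and fix $j\ge2$. It remains to show that the two relations (M2) for this $j$ are equivalent to (P2) for $x_j$ together with (P4) for the pair $(1,j)$.

If (P2) holds for $x_j$, then $x_j$ commutes with $s=\sigma_1$ and with $\gamma$. The second relation in (M2) is then equivalent to (P4) for $(1,j)$. So we need only deduce (P2) for $x_j$ from (M2).

Put $h=\gamma\tau^{-1}x_1\tau^{\mu_{1j}}$ and $h'=\gamma\tau^{-1}x_1\tau$, so that (M2) gives $x_j^{-1}hx_j=h'$. For $i\le n-3$, both $\tau$ and $x_1$ commute with $\sigma_i$, and $\gamma\sigma_i\gamma^{-1}=\sigma_{i+1}$. Hence
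$$h\sigma_ih^{-1}=\sigma_{i+1}=h'\sigma_ih'^{-1}\qquad(i\le n-3).$$
If $x_j$ commutes with $\sigma_i$ for some $i\le n-3$, it follows that
$$x_j^{-1}\sigma_{i+1}x_j=x_j^{-1}(h\sigma_ih^{-1})x_j=h'\sigma_ih'^{-1}=\sigma_{i+1}.$$
Since $x_j$ commutes with $\sigma_1$, it commutes with $\sigma_1,\dots,\sigma_{n-2}$. ∎

For $n\ge4$ the number of relations is
$$3+2(k-1)+\binom k2+\varepsilon=\binom{k+2}2+\varepsilon,$$
and for $n=3$ it is one less. These are the numbers in Theorem A. Minimality is proved in Section 5.

## 4. The sphere and the symmetric groups

Let $n\ge4$. Adding one relation to Theorem B(b) presents $B_n(S^2)$ or $S_n$ with four relations. To save a relation we make two commuting elements into powers of a single element. This is a familiar device; compare [GKKL, §3.1].

Let $m=2q+1$ be the odd one of the numbers $n-2$ and $n-3$. Put
$$\begin{aligned}u&=t_3,&\nu&=\sigma_3\cdots\sigma_{n-1}&&\text{if $n$ is odd,}\\ u&=s_3t_3,&\nu&=\sigma_3(\sigma_3\cdots\sigma_{n-1})&&\text{if $n$ is even.}\end{aligned}$$
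Then $u$ maps to $\nu x$ in $E_n$. In both cases $D:=\nu^m$ is the full twist on the strings $3,\dots,n$. In particular
$$\Delta^2=K_1K_2D\quad\text{in }B_n.\tag{3}$$

For an admissible word $w$, define the two-generator, three-relation group
$$G(w)=\langle\,s,t\mid[s_1,s_3]=1,\ \ u=(u^{-q}s)^2,\ \ c_2\cdots c_{n-3}\,\widehat w=1\,\rangle .$$

**Lemma 4.1.** *The group $G(w)$ is isomorphic to the quotient of $E_n$ by the relations $w=1$ and $(\nu x)^m=\sigma_1^2$.*

*Proof.* Put $y=u^{-q}s$. If $u=y^2$, then $s=u^qy=y^m$, so $[s,u]=1$ and $u^m=s^2$. Conversely, these last two relations give $y^2=u^{-2q}s^2=u$. So the middle relation of $G(w)$ may be replaced by $[s,u]=1$ and $u^m=s^2$.

Given $[s_1,s_3]=1$, the relation $[s,u]=1$ is equivalent to $[s_1,t_3]=1$. Now apply Proposition 2.4. ∎

We use this description of $G(w)$ in the next two proofs.

**Proposition 4.2.** *Let $\ell=\lfloor n/2\rfloor-1$ and $w=\sigma_{n-2}^2\,\sigma_{n-1}^{2\ell-2}\,x$. Then $G(w)\cong S_n$.*

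*Proof.* Note that $2m\ell=(n-2)(n-3)$. In $G(w)$, put $a=\sigma_{n-3}$ and $b=\sigma_{n-2}$. Since $a$ commutes with $\sigma_{n-1}$ and $x$, the relation $w=1$ shows that $a$ commutes with $b^2$. The braid relation gives $aba^{-1}=b^{-1}ab$, so
$$b^2=ab^2a^{-1}=b^{-1}a^2b.$$
Hence $a^2=b^2$. Conjugating by powers of $\delta$ shows that all the $\sigma_i^2$ are equal to one element $z$. The relation $w=1$ now reads $x=z^{-\ell}$. So the $\sigma_i$ generate $G(w)$, and $z$ is central.

The braid $D$ is pure, so it is a product of conjugates of the $\sigma_i^{\pm2}$. Its exponent sum is $(n-2)(n-3)$. Therefore $D=z^{m\ell}$ in $G(w)$, and
$$z=\sigma_1^2=(\nu x)^m=Dx^m=z^{m\ell}z^{-m\ell}=1.$$
Thus the generators $\sigma_i$ of $G(w)$ satisfy the Coxeter relations of $S_n$.

Conversely, $\sigma_i\mapsto(i\ \ i+1)$, $x\mapsto1$ respects all the relations in Lemma 4.1. This gives the inverse homomorphism. ∎

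For the sphere, recall that $B_n(S^2)=B_n/\langle\!\langle K_1\rangle\!\rangle$ [FV]. The odd number $m$ differs from $n-4$ by $1$ or $2$, so the two are coprime. Choose integers $e,f$ with
$$mf-(n-4)e=1.\tag{4}$$

**Proposition 4.3.** *Let $w=[\sigma_{n-1},x]\,J^f x^{2e}$. Then $G(w)\cong B_n(S^2)$.*

*Proof.* We first work in $G(w)$.

*Step 1: $x$ is central.* The element $\sigma_{n-2}$ commutes with $J$ and $x$. Since $w=1$, it commutes with $[\sigma_{n-1},x]$. Lemma 2.1, applied to $(\sigma_{n-2},\sigma_{n-1},x)$, gives $[\sigma_{n-1},x]=1$. So $x$ is central, and hence so is $\Delta^2$. The relations of Lemma 4.1 become
$$J^fx^{2e}=1,\qquad Dx^m=\sigma_1^2.\tag{5}$$

*Step 2: $K_1$ is central.* From (3), (5) and $K_1=\sigma_1K_2\sigma_1$ we get
$$\Delta^2x^m=K_1K_2\sigma_1^2=K_1\cdot\sigma_1^{-1}K_1\sigma_1.\tag{6}$$
The left side is central, and $K_1$ commutes with $\sigma_2$. So $\sigma_1^{-1}K_1\sigma_1$ commutes with $\sigma_2$. Equivalently, $K_1$ commutes with $\sigma_1\sigma_2\sigma_1^{-1}=\sigma_2^{-1}\sigma_1\sigma_2$. Thus $K_1$ commutes with $\sigma_1$, as well as with $\sigma_2,\dots,\sigma_{n-1}$ and $x$.

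*Step 3: $K_1=1$ and $x=\Delta^{-2}$.* Since $K_1=\delta\bar\delta$ is central, $\delta$ and $\bar\delta$ commute. Hence $J=K_1$ and $\Delta^4=\delta^n\bar\delta^{\,n}=J^n$. Equation (6) now reads $\Delta^2x^m=J^2$. Squaring it gives
$$J^{n-4}x^{2m}=1.$$
This relation and the first relation in (5) involve only the commuting elements $J$ and $x^2$. By (4), their matrix of exponents has determinant $\pm1$. Hence $J=x^2=1$. Since $m$ is odd, $x=x^m=\Delta^{-2}$.

So $\sigma_i\mapsto\sigma_i$ defines a surjection $B_n(S^2)\to G(w)$.

*Step 4: the inverse.* In $B_n(S^2)$ we have $\bar\delta=\delta^{-1}$, so $J=1$ and $\Delta^4=1$. Also $K_2=\sigma_1^{-2}$, so $D=\sigma_1^2\Delta^2$ by (3). Substitute the central element $\Delta^{-2}$ for $x$. Then the relations of $E_n$ hold, $w=1$, and
$$(\nu x)^m=\sigma_1^2\Delta^{2-2m}=\sigma_1^2$$
because $m$ is odd. By Lemma 4.1 we obtain a homomorphism $G(w)\to B_n(S^2)$ that fixes each $\sigma_i$. It is inverse to the surjection above. ∎

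## 5. Minimality

For a finitely presented group $G$, write $b_i(G)=\dim H_i(G;\mathbb F_2)$. A presentation of $G$ with finitely many relations has finitely many generators, so we need only consider finite presentations. The following bound is standard.

**Lemma 5.1.** *If $G$ has a presentation with $d$ generators and $r$ relations, then*
$$d\ge b_1(G)\qquad\text{and}\qquad r\ \ge\ d-b_1(G)+b_2(G)\ \ge\ b_2(G).$$

*Proof.* The first inequality is clear. Let $P$ be the presentation $2$-complex. A $K(G,1)$ is obtained from $P$ by attaching cells of dimension at least $3$. So $H_1(P;\mathbb F_2)=H_1(G;\mathbb F_2)$, and $H_2(P;\mathbb F_2)$ surjects onto $H_2(G;\mathbb F_2)$. Hence $1-d+r=\chi(P)\ge1-b_1(G)+b_2(G)$. ∎

We use the computation by Bödigheimer, Cohen and Taylor [BCT] of the mod $2$ homology of configuration spaces; see also [CoM] for the case of surfaces. For a compact connected surface, orientable or not, it gives
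$$\sum_{n,i\ge0}\dim H_i(C_n(\Sigma);\mathbb F_2)\,X^nY^i=\frac{(1+XY^2)^{\varepsilon}}{(1-XY)^{k}}\ \prod_{j\ge0}\frac1{1-X^{2^j}Y^{2^j-1}}.\tag{7}$$

**Lemma 5.2.** *Let $n\ge2$, with $n\ge3$ if $\Sigma=S^2$. Then $b_1(B_n(\Sigma))=k+1$, and*
$$b_2(B_n(\Sigma))=\begin{cases}\binom{k+1}2+\varepsilon& n=2,\\[2pt] \binom{k+2}2-1+\varepsilon&n=3,\\[2pt] \binom{k+2}2+\varepsilon&n\ge4.\end{cases}$$

*Proof.* We first recall why $\pi_2(C_n(\Sigma))=0$. Let $\widetilde C_n$ be the ordered configuration space, which covers $C_n(\Sigma)$. For $n\ge2$, the Fadell–Neuwirth fibration $\widetilde C_n\to\widetilde C_{n-1}$ [FN] has an open surface as fibre, so it is injective on $\pi_2$. It therefore suffices to check one starting value of $n$ for each surface.

* If $\Sigma\ne S^2,\mathbb RP^2$, then $\pi_2(\widetilde C_1)=\pi_2(\Sigma)=0$.
* For $\mathbb RP^2$, the space $\widetilde C_2$ deformation retracts onto the space of ordered pairs of orthogonal lines in $\mathbb R^3$, which is covered by $S^3$.
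* For $S^2$, we have $\widetilde C_3\cong PSL_2(\mathbb C)\simeq SO(3)$.

So $\pi_2(C_n(\Sigma))=0$ in the stated range. It follows that $C_n(\Sigma)$ and $B_n(\Sigma)$ have the same homology in degrees at most $2$.

The coefficients of $Y$ and $Y^2$ in (7) are, respectively,
$$\frac{kX+X^2}{1-X}\qquad\text{and}\qquad\frac{\varepsilon X+\binom{k+1}2X^2+kX^3+X^4}{1-X}.$$
Since $\binom{k+1}2+k+1=\binom{k+2}2$, the lemma follows. ∎

**Proof of Theorem A.** By Lemma 5.2, the presentations of Section 3 have exactly $b_1(B_n(\Sigma))$ generators and $b_2(B_n(\Sigma))$ relations. They are minimal by Lemma 5.1. ∎

**Proof of Theorem B.** The presentations are given by Propositions 4.3 and 2.4. Both groups surject onto $S_n$, so they need at least two generators. For the sphere, $b_1=1$ and $b_2=2$, so Lemma 5.1 gives $r\ge d+1\ge3$. For the disc, $b_1=b_2=1$, so $r\ge d\ge2$. ∎

The remaining sphere braid groups are covered by the presentation of [FV]. For $n=2$ it presents $\mathbb Z/2$ with one generator and one relation. For $n=3$ it presents a non-cyclic group with finite abelianization, using two generators and two relations. Both presentations are minimal.

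**Proof of Theorem C.** The presentation is given by Proposition 4.2. For $n\ge4$ we have $H_1(S_n;\mathbb Z)\cong\mathbb Z/2$, and $H_2(S_n;\mathbb Z)\cong\mathbb Z/2$ by Schur [Sch]. So $b_1=1$ and $b_2=2$. Since $S_n$ is not cyclic, every presentation has $d\ge2$ and $r\ge d+1\ge3$. ∎

**Proof of Corollary D.** For any finitely presented group $G$, the universal coefficient theorem gives
$$\operatorname{rank}H_1(G;\mathbb Z)-d(H_2(G;\mathbb Z))\le b_1(G)-b_2(G).$$
The deficiency is at most the left side. The presentations in Theorems A, B(a) and C all satisfy $d-r=b_1-b_2$. So these groups are efficient, of deficiency $b_1-b_2$. For $B_n(\Sigma)$ with $n\ge4$, this equals
$$k+1-\binom{k+2}2-\varepsilon=-\binom{k+1}2-\varepsilon.\qquad∎$$
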